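# Percolation Threshold of the Fortuin–Kasteleyn Cluster off the Nishimori Line for the ±J Ising Spin Glass in High Dimensions

Claude

*Autonomous unpublished manuscript*

## Abstract

On the Nishimori line, the Fortuin–Kasteleyn (FK) clusters of the ±J Ising spin glass begin to percolate at $\tanh(1/T_{FK})=P_C$, where $P_C$ is the threshold of independent bond percolation and $J=k_B=1$. We determine the threshold away from this line on $\mathbb Z^d$ for large $d$. Let $z=2d$, let $p$ be the probability of a ferromagnetic coupling, and let $s=2p-1$. For every fixed $\delta\in(0,1)$ we prove, uniformly for $0\le s\le d^{-\delta}$, that
$$\tanh(1/T_{FK})=P_C+\frac32\,\frac{z^{-4}-s^4}{z^3}+o\Big(\frac{z^{-4}+s^4}{z^3}\Big).$$
For the symmetric spin glass, $p=1/2$, the transition temperature is therefore lower than its Nishimori-line value by $(3/2+o(1))z^{-5}$. We also show that the criterion "mean FK bond density $=P_C$" fails off the line. It gives two thirds of the true shift.

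## 1. Introduction

Few transition points of short-range spin glasses can be located by proof. Frustration removes the correlation inequalities used for ferromagnets, and gauge symmetry gives exact answers mainly on the Nishimori line [1]. This article locates one transition, the percolation of FK clusters, in a region of the phase diagram that extends to both sides of that line.

In the ±J model the FK clusters percolate well above the ordering temperature [2]. Yamaguchi [3] conjectured that on the Nishimori line this happens when the mean density of FK bonds equals $P_C$. This gives the point
$$T_Y=\frac{2}{\ln[(1+P_C)/(1-P_C)]},\qquad p=\frac{1+P_C}{2}.\tag{1}$$
Formula (1) is correct, because the averaged FK bonds are independent on the line. This goes back to the gauge arguments of Mazza and Gandolfi [4, 5]; see also the account in [6]. We recall the short derivation and claim no novelty for it.

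Off the line the bonds are dependent. Campbell and Bernardi [7] applied the same density criterion there by treating the bonds as randomly placed, and the transition has been simulated in [6, 8, 9]. The rigorous bounds known to us are much coarser than (1).

- Newman's comparison with the ferromagnet [10] excludes percolation above the pure Curie temperature. In the variable $\tanh(1/T)$, this point lies of order $z^{-3}$ below $P_C$.
- Single-bond estimates of the kind in [11, 12] give percolation at $p=1/2$ when $\tanh(1/T)>P_C/(1-P_C)$. This is about $z^{-2}$ above $P_C$.

For the related two-replica clusters, Pei [13] recently obtained the leading order in $1/d$ of the threshold.

At $p=1/2$ we reduce the width of the window from order $z^{-2}$ to $o(z^{-7})$. This is enough to find the first nonzero correction to (1). The result, Theorem 8, covers all $0\le 2p-1\le d^{-\delta}$. For $\delta<1/2$ this range contains the symmetric model, the point (1), and the scale $2p-1\approx z^{-1/2}$ of the mean-field multicritical point.

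We interpolate between the FK bonds and an independent model, and compare pivotal probabilities by local modifications. This follows the idea of Aizenman and Grimmett [14], but here the comparisons must have asymptotically exact constants. No monotonicity of the spin glass measure is used.

Section 2 defines the model, and Section 3 proves the comparison with independent percolation. Section 4 derives the threshold and its consequences. Section 5 states what remains open.

## 2. Model

Consider a finite box of $\mathbb Z^d$ with free or periodic boundary conditions and vertex set $V$. For a nearest-neighbor edge $e=xy$ write $S_e=S_xS_y$. The Hamiltonian is $-\sum_eJ_eS_e$. The couplings $J_e=\pm1$ are independent and equal $+1$ with probability $p\ge1/2$. Put
$$\beta=1/T,\qquad t=\tanh\beta,\qquad s=2p-1.$$
The Nishimori line is $s=t$.

Given the couplings and a Gibbs sample $S$, each edge with $J_eS_e=1$ independently receives an FK bond with probability $1-e^{-2\beta}$. Let $\omega$ be the set of FK bonds. Their joint law is
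$$\mathbb P(J,S,\omega)=\frac{2^{-|V|}}{Z_t(J)}\prod_e\frac{1+sJ_e}{2}\prod_{e\in\omega}t(1+J_eS_e)\prod_{e\notin\omega}(1-t),\tag{2}$$
where $Z_t(J)=2^{-|V|}\sum_\sigma\prod_e(1+tJ_e\sigma_e)$. A *limit state* is any weak limit point of (2) as the box increases to $\mathbb Z^d$.

Substitute $\tau_e=J_eS_e$ and sum over $S$. The result is a product measure for the pairs $(\tau_e,\omega_e)$, multiplied by $Z_s(\tau)/Z_t(\tau)$. At $s=t$ this ratio is one, so $\omega$ is independent percolation with parameter $t$. This gives (1).

For general $s$, let $\pi_e$ be the conditional probability that $e\in\omega$, given the other FK bonds. By (2),
$$\pi_e=\frac{t(1+b_e)}{1+tb_e},\tag{3}$$
where $b_e$ is the conditional mean of $J_eS_e$ given the other FK bonds and $e\notin\omega$.

If we also condition on $S$ and the other couplings, the weight of $J_e$ is proportional to $(1+sJ_e)/(1+tmJ_e)$. Here $m\in[-1,1]$ is the Gibbs mean of $\sigma_e$ with $e$ deleted. Hence $|b_e|\le(s+t)/(1+st)$, and
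$$\frac{t(1-s)}{1+t}\le\pi_e\le t(1+s+t).\tag{4}$$
This is the estimate of the kind in [11, 12] mentioned above.

We use $zP_C\to1$ [15], as well as Russo's formula and the BK inequality [16]. Lattice distances and balls refer to the $\ell^1$ metric.

## 3. Comparison

Fix $\delta\in(0,1)$. Throughout this section,
$$0\le s\le d^{-\delta},\qquad |t/P_C-1|\le4d^{-\delta}.\tag{5}$$
Set
$$\rho=s+t,\qquad\kappa=s^4-t^4,\qquad w=\rho^4t^3.$$
Then $zt\to1$, $\rho\le2d^{-\delta}$ and $|\kappa|t^3\le w$. The symbols $o$ and $O$ refer to $d\to\infty$. They are uniform in $s$ and $t$, in all volumes and configurations, and in the parameter $\alpha$ introduced below.

A *bond* is an edge, a *diagonal bond* (displacement $\pm e_i\pm e_j$ with $i\ne j$), or a *straight bond* (displacement $\pm2e_i$). Let $Q(r,u_D,u_S)$ be independent percolation with these probabilities for the three types. Its mean degree divided by $z$ is its *effective density*,
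$$r+\bar u,\qquad \bar u=\tfrac12(z-2)u_D+u_S.$$
Let $\Lambda_n=[-n,n]^d$ and $U_n=\{0\leftrightarrow\Lambda_n^c\}$.

**Proposition 1.** *Fix $\varepsilon>0$ and let $d$ be large. There are independent models $Q_\pm$, with $u_D,u_S\le wt$ and effective densities*
$$t+\tfrac32\kappa t^3\pm\varepsilon w+o(w),$$
*such that*
$$c\,Q_-(0\leftrightarrow\infty)\le\mathbb P(\omega\in U_n\mid\mathcal G)\le C\,Q_+(U_{n-2d}).\tag{6}$$
*This holds for all $n>4d$, all sufficiently large boxes, and all events $\mathcal G$ of positive probability determined by the FK bonds outside $\Lambda_{n+d}$. The positive constants $c,C$ do not depend on $n$, the box, or $\mathcal G$.*

### 3.1. Conditional bond probability

Fix an integer $R$ with $\delta(R-4)\ge3$. Let $c_e$ count the cycles of length less than $R$ through $e$ whose other edges lie in $\omega$. Let $n_e$ count those of length four, the plaquettes. Call $e$ *sparse* if no vertex within distance $R$ of $e$ meets more than $\log d$ edges of $\omega\setminus e$.

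**Lemma 2.** *If $e$ is sparse, then*
$$\pi_e-t=\kappa t\,n_e+o(\rho^4t)\,(c_e+t^2).$$

*Proof.* We first show that spin correlations are small for arbitrary couplings in $\{-1,0,1\}$. Put $h_x=\beta\sum_yJ_{xy}\sigma_y$ and $\mu=\max_x\langle h_x^2\rangle^{1/2}$.

The neighbors $y$ of $x$ are pairwise nonadjacent. Given all other spins, they are therefore independent, with means $\tanh h_y$. The function $a\mapsto\tanh^2\sqrt a$ is concave, so the triangle inequality in $L^2$ gives
$$\mu\le\beta\sqrt z+\beta z\tanh\mu.$$
Since $\beta z\to1$, this forces $\mu=o(1)$. In any nonempty product of distinct spins, we may replace one factor $\sigma_x$ by $\tanh h_x$ without changing the mean. Hence
$$|\langle\sigma_{x_1}\cdots\sigma_{x_j}\rangle|\le\mu=o(1).\tag{7}$$

Now let $e=xy$ and take $e\notin\omega$. Let $V_0$ be the set of vertices reached from $x$ by fewer than $R$ edges of $\omega$. Let $F$ consist of $e$ and the edges of $\omega$ meeting $V_0$. By sparseness, $|F|\le(\log d)^{R+1}$. Thus $\lambda=10|F|\rho$ satisfies
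$$\lambda=o(1),\qquad\lambda^5=o(\rho^4),\qquad\lambda^R=o(\rho^4t^2).\tag{8}$$

Condition on $\omega$, the spins outside $V_0$, and the couplings outside $F$. Let $\langle\cdot\rangle_0$ be the Gibbs average with $F$ deleted. For $\xi=(\xi_g)_{g\in F}$ define the power series
$$\Psi(\xi)=\frac{\prod_{g\in F}(1+s\xi_g)}{\big\langle\prod_{g\in F}(1+t\xi_g\sigma_g)\big\rangle_0}=\sum_\nu a_\nu\xi^\nu .$$
Its constant term is $1$. Expanding the reciprocal of the denominator as a geometric series gives
$$\sum_\nu|a_\nu|\lambda^{-|\nu|}\le\frac{e^{1/10}}{2-e^{1/10}}<2.$$
So the coefficients of degree at least $j$ have total absolute value at most $2\lambda^j$.

By (2), the conditional mean of $J_eS_e$ is
$$\frac{\mathrm{Av}[J_eS_e\Psi(J)]}{\mathrm{Av}[\Psi(J)]}.\tag{9}$$
Here Av is the uniform average over $J_e$ and the spins in $V_0$, and $J_g=S_g$ for $g\in F\setminus e$. The denominator is $1+O(\lambda)$.

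For a monomial $\xi^\nu$, let $B$ be the set of edges with odd exponent. The monomial contributes to the numerator only if $e\in B$ and every vertex of $V_0$ has even degree in $B$. In that case $x$ has odd degree in $B\setminus e$. Its component then contains another vertex of odd degree, which must be $y$ or lie outside $V_0$. If $|\nu|<R$ the second possibility is excluded, so $B$ contains a cycle counted by $c_e$.

Consequently the numerator is $O(\lambda^R)$ when $c_e=0$. In all cases it equals $\sum_\square a_\square+O(\lambda^5)$. The sum runs over the $n_e$ plaquettes, and $a_\square$ is the coefficient of $\prod_{g\in\square}\xi_g$.

The product of $\sigma_g$ around a plaquette is $1$. The product over a nonempty proper subset of its edges has mean $o(1)$, by (7). Therefore
$$a_\square=s^4-t^4+o(\rho^4).$$
These estimates are uniform in the additional conditioning, so they hold for $b_e$. Finally, (3) gives $\pi_e-t=tb_e(1+O(t))$, and (8) completes the proof. ∎

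### 3.2. Interpolation

Fix $n$ and $\mathcal G$. Until the end of §3.4, we condition on $\mathcal G$ and consider only bonds inside $\Lambda_{n+d}$. For these edges the conditioning does not change $\pi_e$.

For $\alpha\in[0,1]$, construct a configuration $\zeta$ from $\omega$ by the following independent choices.

- Each edge is *selected* with probability $\alpha$, and a selected edge takes its state from $\omega$.
- An unselected edge $e$ is open with probability $r_e(\alpha)$.
- Diagonal and straight bonds are open with probabilities $u_D(\alpha)$ and $u_S(\alpha)$.

The parameters are chosen in §3.4. They satisfy $r_e=t(1+O(\rho))$ and $0\le u_D,u_S\le wt$. Since $\pi_e=t(1+O(\rho))$ by (4), the following two properties hold.

**(P1)** Condition on all variables attached to the bonds outside a set of $O(\log d)$ edges. Every outcome on this set has $1+o(1)$ times the probability it would have if $\omega$ were independent with parameter $t$ and $r_e=t$. In particular, opening one edge multiplies the probability of a configuration $\zeta$ by $(1+o(1))t$.

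**(P2)** There is an independent model $Q^*=Q(t(1+O(\rho)),wt,wt)$, of mean degree $1+o(1)$, with the following property. Given the states of some bonds of $\zeta$ and any decreasing event, the remaining bonds are stochastically dominated by $Q^*$. Indeed, conditioning on a decreasing event cannot raise the probability that a bond is open given all the others. The domination follows by revealing the bonds one at a time.

Let $N$, $N_D$ and $N_S$ be the expected numbers of edges, diagonal bonds and straight bonds that are pivotal for $\{\zeta\in U_n\}$. The *layer* $L$ consists of the edges with an endpoint in $\Lambda_d$ or outside $\Lambda_{n-d}$. Let $N_L$ be the expected number of pivotal edges in $L$. We write $\mathcal E$ for any quantity of size $o(N)+O(N_L)$.

When $\zeta\notin U_n$, let $X$ be the cluster of the origin and $Y$ the set of vertices connected to $\Lambda_n^c$. A set of vertices is a *contact* if it meets both $X$ and $Y$. An *arc* is a self-avoiding nearest-neighbor path from $X$ to $Y$, not required to be open, with no interior vertex in $X\cup Y$. When $\zeta\in U_n$ there are no contacts or arcs.

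Let $A_k$ be the expected number of arcs of length $k$. A closed bond is pivotal exactly when its endpoints form a contact. In particular $A_1=(1+o(1))N$.

### 3.3. Pivotal bonds

We write $\mathrm{piv}_e$ for the event that $e$ is pivotal. A quantity is *negligible* if it is $O(d^{-m})$ for every fixed $m$.

**Lemma 3.**

*(a) For fixed $k$, $A_k=O(z^{k-1}N)$. For fixed $\ell$, the expected number of balls of radius $\ell$ that are contacts is at most $d^{O(1)}N$.*

*(b) $\sum_e\mathbb E[c_e;\mathrm{piv}_e]=O(t^2N)$.*

*(c) $\sum_e\mathbb P(e\text{ not sparse},\mathrm{piv}_e)$ is a negligible multiple of $N$.*

*Proof.* (a) Given an arc $v_0,\dots,v_k$ with $k\ge2$, open its last edge. This leaves $X$ unchanged and puts $v_{k-1}$ in $Y$. Closing the new edge would disconnect $v_{k-1}$ from $\Lambda_n^c$. At most one edge at $v_{k-1}$ can have this property, so $v_k$ can be recovered from the new configuration and $v_{k-1}$.

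In the new configuration, $v_0,\dots,v_j$ is an arc for some $1\le j<k$. By (P1),
$$tA_k\le(1+o(1))\sum_{j<k}z^{k-1-j}A_j ,$$
and induction gives the first claim. A contact ball contains an arc of length at most $2\ell$, and each arc lies in at most $(z+1)^\ell$ balls. This gives the second claim.

(b) Let $B$ be a set of $O(\log d)$ edges not containing $e$. If $e$ is pivotal, closing $B\cup e$ makes the vertex set of $B\cup e$ a contact. To see this, consider the first and last visits to that set of a path from $0$ to $\Lambda_n^c$ through $e$. This necessary condition depends only on the bonds outside $B\cup e$. So (P1) gives
$$\mathbb P(B\subset\omega,\mathrm{piv}_e)\le(1+o(1))\,t^{|B|}\,\mathbb P(\text{the vertices of }B\cup e\text{ form a contact}).\tag{10}$$

A contact cycle of length $\ell$ contains an arc of some length $k\le\ell/2$. Two distinct vertices have at most two common neighbors, so such an arc lies in at most $2z^{\ell-k-2}$ cycles of length $\ell$. By (a), the expected number of contact cycles of length $\ell$ is $O(z^{\ell-3}N)$. By (10), they contribute $O(t^{\ell-1}z^{\ell-3}N)=O(t^2N)$. Now sum over $\ell<R$.

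(c) Apply (10) to the stars $B$ of $j=\lceil\log d\rceil$ edges centered within distance $R$ of $e$. By the ball estimate in (a), the total is at most $d^{O(1)}(zt)^jN/j!$. This is a negligible multiple of $N$. ∎

For an arc $(x,y)$ of length one, count the vertices of $X\cup Y$ adjacent to $x$ or $y$. Let $M$ be the expectation of the sum of these counts over all such arcs.

**Lemma 4.** *We have $tM=\mathcal E$. Also, $\sup_{x\ne y}Q^*(x\leftrightarrow y)=o(1)$.*

*Proof.* For a fixed integer $K$, an *arm* from $v$ is an open self-avoiding path of $K$ bonds starting at $v$. The cluster size under $Q^*$ is dominated by the total progeny of a branching process whose offspring law tends to Poisson(1). The limiting process dies out. So, given $\gamma>0$, we can fix $K$ such that an arm has probability at most $\gamma/4$ for all large $d$.

If $x\leftrightarrow y$, then either $x$ has an arm or a path of fewer than $K$ bonds joins $x$ to $y$. The latter has probability $O(t)$. Since $\gamma$ is arbitrary, the second claim follows.

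Let $H_x$ be the increasing event that at least $\gamma z$ neighbors of $x$ have arms. It depends on the bonds inside the ball of radius $2K+1$ about $x$. We show that $Q^*(H_x)$ is negligible.

A vertex has degree at least $j$ with probability at most $2^j/j!$. Hence, outside an event of negligible probability, all degrees in the ball are at most $\log d$. A given arm then meets arms from at most $(\log d)^{K+2}$ neighbors of $x$.

Take $j=\lceil\log^2d\rceil$. On $H_x$, successive choices give at least $(\gamma z/2)^j$ ordered $j$-tuples of neighbors having disjoint arms. By the BK inequality, the expected number of such tuples is at most $(\gamma z/4)^j$. Markov's inequality bounds the remaining probability by $2^{-j}$, which is negligible.

Now fix the bonds not inside the ball. The event that the ball is a contact is then either impossible or equal to the decreasing event $U_n^c$. By (P2),
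$$\mathbb P(\zeta\in H_x,\text{ the ball is a contact})\le Q^*(H_x)\,\mathbb P(\text{the ball is a contact}).$$
By Lemma 3(a), the arcs $(x,y)$ for which $H_x$ or $H_y$ occurs contribute $o(N)$ to $M$.

If $xy\notin L$ and $d$ is large, every neighbor of $x$ or $y$ in $X\cup Y$ has an arm. Therefore
$$M\le2\gamma zN+2zN_L+o(N).$$
As $\gamma$ is arbitrary, $tM=\mathcal E$. ∎

**Lemma 5.** $t(2N_D+N_S)=N+\mathcal E$.

*Proof.* A diagonal pair is joined by two paths of two edges, and a straight pair by one. So $2N_D+N_S$ is $1+o(1)$ times the expected number of two-edge paths from $X$ to $Y$. Those with middle vertex in $X\cup Y$ contribute $O(M)$. It therefore suffices to prove $tA_2=A_1+\mathcal E$.

Call an arc $(x,y)$ *good* if there is an open edge $yv$ whose closure disconnects $y$ from $\Lambda_n^c$. Opening the last edge is a bijection from configurations with a marked arc of length two to configurations with a marked good arc. By (P1), the expected number of good arcs is $(1+o(1))tA_2$.

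It remains to count the arcs that are not good. Those in $L$ contribute at most $N_L$. For any other, choose an open self-avoiding path from $y$ to $\Lambda_n^c$ and close its first bond $yv$. Afterwards $x\in X$ and $v\in Y$ still hold.

If $yv$ is an edge, then also $y\in Y$, because the arc was not good. By (P1), this case contributes $O(tM)$.

If $yv$ is diagonal or straight, the original configuration has at most $2wt$ times the probability of the new one. In the new one, a three-step walk through $y$ joins $X$ to $Y$. Every such walk contains an arc, so by Lemma 3(a) their expected number is $O(z^2N)$. This case contributes $O(wtz^2N)=o(N)$. ∎

Under independent percolation with parameter $\alpha$ on a single plaquette, two adjacent corners and two opposite corners are connected with respective probabilities
$$g_1(\alpha)=\alpha+\alpha^3-\alpha^4,\qquad g_2(\alpha)=2\alpha^2-\alpha^4.$$

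**Lemma 6.** $\sum_e\mathbb E[n_e;\mathrm{piv}_e]=t^2\,\big(g_1'N+g_2'\,tN_D+\mathcal E\big)$.

*Proof.* For a plaquette $\square$ define
$$I_\square=\sum_{e\in\square}\ \sum_{B\subset\square\setminus e}\alpha^{|B|}(1-\alpha)^{3-|B|}\,\mathbf 1\{e\text{ is closed and pivotal in }\zeta\cup B\}.$$
Apply (P1) to $\square\setminus e$, with $B$ the set of selected edges. Requiring $e$ to be closed costs a factor $1+o(1)$. The sum in the lemma is thus $(1+o(1))\,t^3\sum_\square\mathbb EI_\square$.

We have $0\le I_\square\le4$, and $I_\square=0$ unless $\square$ is a contact. Call the contact *simple* if exactly one corner is in $X$, exactly one is in $Y$, and the other two are not connected to each other.

For a simple contact all four edges are closed, and adding a subset of them produces $U_n$ exactly when it joins the two marked corners. By Russo's formula on the plaquette, $I_\square=g_1'$ if these corners are adjacent and $I_\square=g_2'$ if they are opposite.

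Contacts with at least three corners in $X\cup Y$ have expected number $O(M)$. Indeed, each contains an arc of length one and an adjacent third corner in $X\cup Y$, and these determine the plaquette.

Suppose exactly two corners lie in $X\cup Y$. Condition on $X$, $Y$ and the bonds touching them. By (P2) and Lemma 4, the other two corners are connected with probability $o(1)$.

Every edge lies in $z-2$ plaquettes, and every diagonal pair in one. Also $N_D=O(zN)$ by Lemma 5. Hence
$$\sum_\square\mathbb EI_\square=zg_1'N+g_2'N_D+O(M)+o(zN).$$
Multiplying by $t^3$ and using Lemma 4 proves the claim. ∎

### 3.4. Proof of Proposition 1

Combining Lemmas 2, 3 and 6 gives
$$\sum_e\mathbb E[\pi_e-t;\mathrm{piv}_e]=\kappa t^3\,(g_1'N+g_2'\,tN_D)+w\mathcal E.\tag{11}$$
The edges that are not sparse are absorbed in the error because $w\ge t^7$.

We choose the parameters so as to cancel (11). Define $g$, $u_D$ and $u_S$ by

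| | $g$ | $u_D$ | $u_S$ |
|---|---|---|---|
| $\kappa\ge0$ | $1-g_1$ | $\kappa t^4(1-g_2)$ | $0$ |
| $\kappa<0$ | $1-g_1+\frac12(1-g_2)$ | $0$ | $-\frac12\kappa t^4(1-g_2)$ |

and set
$$r_e(\alpha)=t+\kappa t^3\,\frac{g(\alpha)}{1-\alpha}\pm\big(\varepsilon w+\rho t\,\mathbf 1\{e\in L\}\big).$$
Since $g(1)=0$, the quotient is a polynomial. Also $1-g_2=(1-\alpha^2)^2$. The conditions of §3.2 therefore hold.

Let $\Phi(\alpha)=\mathbb P(\zeta\in U_n)$. Given $\omega$, the bonds of $\zeta$ are independent, and $e$ is open with probability $\alpha\omega_e+(1-\alpha)r_e$. We apply Russo's formula and average over $\omega$. The event $\mathrm{piv}_e$ does not involve $\omega_e$, so $\omega_e$ may be replaced by $\pi_e$. This gives
$$\Phi'=\sum_e\mathbb E[\pi_e-t;\mathrm{piv}_e]+\kappa t^3g'N+u_D'N_D+u_S'N_S\mp(\varepsilon wN+\rho tN_L).$$

Insert (11). If $\kappa\ge0$, the main terms cancel. If $\kappa<0$, they leave
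$$\tfrac12\kappa t^3g_2'\,\big[t(2N_D+N_S)-N\big],$$
which is $w\mathcal E$ by Lemma 5. In both cases,
$$\Phi'=\mp(\varepsilon wN+\rho tN_L)+o(w)N+O(w)N_L.$$
Since $w=o(\rho t)$, for large $d$ the function $\Phi$ is nonincreasing for the upper sign and nondecreasing for the lower sign.

At $\alpha=1$ we have $\zeta=\omega$. At $\alpha=0$ the bonds are independent. Let $Q_\pm$ be the homogeneous model with the parameters that hold off the layer at $\alpha=0$. For either sign of $\kappa$, its effective density is $t+\frac32\kappa t^3\pm\varepsilon w+o(w)$.

It remains to remove the layer. The event $U_{n-2d}$ does not depend on the outer part of $L$, and the size of the inner part does not depend on $n$. So at $\alpha=0$ its probability is within constant factors of $Q_\pm(U_{n-2d})$.

The upper bound in (6) now follows from $U_n\subset U_{n-2d}$. For the lower bound, extend a path leaving $\Lambda_{n-2d}$ straight outward by $2d$ edges. These edges are independent of the bonds touching $\Lambda_{n-2d}$, and they are all open with probability at least $(t/2)^{2d}$. ∎

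### 3.5. The independent model

For an independent model let $G(x)=Q(0\leftrightarrow x)$, $\chi=\sum_xG(x)$ and $\nabla=G*G*G$. We use three published results.

**(F1)** (Heydenreich, van der Hofstad and Sakai [17, §§1–2], extending [15].) Let the bond probabilities be proportional to a lattice-symmetric step distribution $D$ whose support contains the nearest neighbors. Suppose that
$$\sup_xD(x)\le\vartheta,\qquad\int_{[-\pi,\pi]^d}\frac{\hat D(k)^2}{(1-\hat D(k))^3}\frac{dk}{(2\pi)^d}\le\vartheta,$$
with $\vartheta$ sufficiently small. Then $\nabla(0)\le1+O(\vartheta)$ whenever $\chi<\infty$. The nearest-neighbor distribution $D_0$ satisfies these conditions with $\vartheta=O(1/d)$.

**(F2)** (Aizenman and Newman [18].) The function $1/\chi$, taken to be zero when $\chi=\infty$, is continuous in the parameters. When $\chi<\infty$ we have $\hat G\ge0$ and, for $x\ne0$,
$$\chi^2(1-\nabla(x))\le\mathbb E\big[|C(0)|\,|C(x)|;\,0\nleftrightarrow x\big]\le\chi^2 ,$$
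where $C(x)$ is the cluster of $x$.

**(F3)** (See [16, 19].) If $\chi<\infty$, then $Q(U_n)$ decays exponentially. If $\chi$ is still infinite after all bond probabilities are multiplied by some factor less than one, then $Q(0\leftrightarrow\infty)>0$.

**Lemma 7.** *If $u_D,u_S\le wt$, the value of $r$ at which $\chi$ diverges satisfies $r+\bar u=P_C+o(w)$.*

*Proof.* We have $\bar u=O(w)$, and we may assume $\bar u>0$. For $r\ge1/(2z)$, the step distribution is $D=(1-a)D_0+aD_1$ for a distribution $D_1$ and some $a=o(1)$. Then
$$1-\hat D\ge(1-a)(1-\hat D_0),\qquad\hat D^2\le2\hat D_0^2+2a^2.$$
The bound for $D_0$ in (F1) also gives $\int(1-\hat D_0)^{-3}=O(1)$, by splitting the integral at $\hat D_0=1/2$. Thus (F1) applies with $\vartheta=o(1)$.

Since $\int\hat G=1$, we obtain
$$\int(\hat G-1)^2(\hat G+2)=\nabla(0)-1=o(1).$$
Moreover $\hat G\ge0$ and $\hat G^3-1=(\hat G-1)^2(\hat G+2)+3(\hat G-1)$. By Cauchy–Schwarz, $\int|\hat G^3-1|=o(1)$. Hence $\nabla(x)=o(1)$ uniformly for $x\ne0$.

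By Russo's formula and (F2), as long as $\chi<\infty$, each of the three partial derivatives of $-1/\chi$ is $1+o(1)$ times the corresponding derivative of the mean degree $z(r+\bar u)$.

Start at $Q(P_C-2\bar u,0,0)$, where $1/\chi=(2+o(1))z\bar u$. Raising $u_D$ and $u_S$ to their given values lowers $1/\chi$ to $(1+o(1))z\bar u$. Raising $r$ by a further $(1+o(1))\bar u$ brings it to zero. ∎

## 4. Results

Put $W=(z^{-4}+s^4)z^{-3}$ and
$$t_{FK}(s)=P_C+\frac32\,\frac{z^{-4}-s^4}{z^3}.$$

**Theorem 8.** *For every $\delta\in(0,1)$ and $\varepsilon>0$ there is $d_0$ such that the following holds for all $d\ge d_0$, all $0\le s\le d^{-\delta}$, and every limit state.*

1. *If $0<t\le t_{FK}(s)-\varepsilon W$, then $\mathbb P(\omega\in U_n)$ decays exponentially in $n$, and almost surely all FK clusters are finite.*
2. *If $t_{FK}(s)+\varepsilon W\le t<1$, then almost surely there is an infinite FK cluster.*

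*In particular, the almost-sure statements hold conditionally on almost every realization of the couplings.*

*Proof.* If $t<P_C(1-4d^{-\delta})$, the upper bound in (4) is less than $P_C$. If $t>P_C(1+4d^{-\delta})$, the lower bound exceeds $P_C$. In these ranges the theorem follows by stochastic comparison with independent percolation.

Now assume (5). Then $w\le9W$ and
$$\kappa t^3=(s^4-z^{-4})z^{-3}+o(W).$$
Apply Proposition 1 with $\varepsilon/18$ in place of $\varepsilon$.

In case 1, the effective density of $Q_+$ is at most $P_C-\varepsilon W/3$. Lemma 7, (F3) and (6) give exponential decay. The argument applies with any vertex in place of the origin, so all clusters are finite.

In case 2, the effective density of $Q_-$ is at least $P_C+\varepsilon W/3$. By Lemma 7 and (F3), $Q_-$ percolates. So (6) gives a constant $c'>0$, independent of $n$, with
$$\mathbb P(U_n\cap\mathcal G)\ge c'\,\mathbb P(\mathcal G).$$
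This passes to the limit state for cylinder events $\mathcal G$, and then to all events determined by the FK bonds outside $\Lambda_{n+d}$. Take $\mathcal G$ to be the tail event that no infinite cluster exists. The left side tends to zero as $n\to\infty$, so $\mathbb P(\mathcal G)=0$. ∎

Below, $T_{FK}$ denotes any temperature at which percolation begins or ceases. Theorem 8 confines all such temperatures to one window. There $dT/dt=-(1+o(1))z^2$, so
$$T_{FK}(p)=T_Y+\frac{3}{2z}\big[(2p-1)^4-z^{-4}\big]+o\Big(\frac{(2p-1)^4+z^{-4}}{z}\Big).\tag{12}$$

**The symmetric spin glass.** At $p=1/2$,
$$\tanh(1/T_{FK})=P_C+\frac{3/2+o(1)}{z^7},\qquad T_{FK}=T_Y-\frac{3/2+o(1)}{z^5}.$$
Thus $T_{FK}<T_Y$ strictly for all large $d$. For the simple cubic lattice, the numerical value $T_{FK}=3.934(3)$ quoted in [20] cannot be distinguished from $T_Y\approx3.9347$. Our theorem does not cover $d=3$, but the high order of the correction is consistent with this agreement.

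**The neighborhood of the Nishimori line.** For $2p-1=a/z$ with fixed $a\ge0$,
$$T_{FK}=T_Y+\tfrac32\big(a^4-1+o(1)\big)z^{-5}.$$
The leading correction changes sign at $a=1$, as (1) requires. At the multicritical scale $2p-1=z^{-1/2}$, formula (12) gives $T_{FK}=T_Y+(3/2+o(1))z^{-3}$.

**The density criterion.** The relation of Campbell and Bernardi [7] between the energy and $P_C$ is equivalent to $\mathbb P(e\in\omega)=P_C$ at the transition. We can now test it.

Under (5), the bounds (4) give $\mathbb En_e=(1+o(1))t^2$ and $\mathbb Ec_e=O(t^2)$. They also show that $e$ fails to be sparse with negligible probability. Averaging Lemma 2 yields
$$\mathbb P(e\in\omega)=t+(s^4-z^{-4})z^{-3}+o(W).$$
The criterion therefore predicts the coefficient $1$ where the true coefficient is $3/2$. At the actual transition,
$$\mathbb P(e\in\omega)=P_C+\frac12\,\frac{z^{-4}-s^4}{z^3}+o(W).$$
For example, take $p=1/2$, $t=P_C+\frac54z^{-7}$ and $d$ large. The FK bond density then exceeds $P_C$, yet all clusters are finite. The missing contribution $1/2$ comes from connections between opposite corners of a plaquette, the term $g_2$ in (11).

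## 5. Concluding Remarks

We have determined the leading displacement of the FK percolation threshold from its Nishimori-line value in high dimensions. The displacement is governed by the plaquette weight $s^4-t^4$, which vanishes on the line.

The result has three limitations. The dimension $d_0$ is not explicit, so nothing new is proved for the square or simple cubic lattice. We do not show that there is only one transition inside the window of Theorem 8. The proof also requires $2p-1\le d^{-\delta}$.

The formula may hold beyond this range. At $p=1$ it would give $\tanh\beta_c=P_C-\frac32z^{-3}+o(z^{-3})$ for the pure ferromagnet. This agrees with the expansion $P_C=z^{-1}+z^{-2}+\frac72z^{-3}+\cdots$ [21] and the Fisher–Gaunt series $\tanh\beta_c=z^{-1}+z^{-2}+2z^{-3}+\cdots$ [22]. We expect (12) to hold for all $p\in[1/2,1]$, but have not proved it.

## References

[1] H. Nishimori, Prog. Theor. Phys. 66 (1981) 1169.

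[2] L. de Arcangelis, A. Coniglio and F. Peruggi, Europhys. Lett. 14 (1991) 515.

[3] C. Yamaguchi, Physica A 392 (2013) 1263; arXiv:1004.0654.

[4] C. Mazza, *Gauge symmetries and percolation in ±J Ising spin glasses*, Probab. Theory Relat. Fields 113 (1999) 171.

[5] A. Gandolfi, *A remark on gauge symmetries in Ising spin glasses*, Probab. Theory Relat. Fields 114 (1999) 419.

[6] L. Münster and M. Weigel, *Cluster percolation in the three-dimensional ±J random-bond Ising model*, arXiv:2511.05748.

[7] I. A. Campbell and L. Bernardi, Phys. Rev. B 50 (1994) 12643.

[8] P. H. Lundow and I. A. Campbell, *The Fortuin-Kasteleyn and damage spreading transitions in random bond Ising lattices*, arXiv:1204.6732.

[9] H. Fajen, A. K. Hartmann and A. P. Young, *Percolation of Fortuin-Kasteleyn clusters for the random-bond Ising model*, arXiv:1905.04220.

[10] C. M. Newman, *Disordered Ising systems and random cluster representations*, in Probability and Phase Transition, Kluwer, 1994.

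[11] A. Gandolfi, M. S. Keane and C. M. Newman, Probab. Theory Relat. Fields 92 (1992) 511.

[12] E. De Santis and A. Gandolfi, *Bond percolation in frustrated systems*, Ann. Probab. 27 (1999) 1781.

[13] Y. R. Pei, *Towards the spin-glass transition in finite dimensions via blue percolation*, arXiv:2609.22301.

[14] M. Aizenman and G. Grimmett, J. Stat. Phys. 63 (1991) 817.

[15] T. Hara and G. Slade, Commun. Math. Phys. 128 (1990) 333.

[16] G. Grimmett, *Percolation*, 2nd ed., Springer, 1999.

[17] M. Heydenreich, R. van der Hofstad and A. Sakai, J. Stat. Phys. 132 (2008) 1001; arXiv:0712.0312.

[18] M. Aizenman and C. M. Newman, J. Stat. Phys. 36 (1984) 107.

[19] M. Aizenman and D. J. Barsky, Commun. Math. Phys. 108 (1987) 489.

[20] L. Münster and M. Weigel, *Spin glasses and percolation*, arXiv:2407.01132.

[21] T. Hara and G. Slade, Combin. Probab. Comput. 4 (1995) 197.

[22] M. E. Fisher and D. S. Gaunt, Phys. Rev. 133 (1964) A224.
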